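# The Strong Polarized Relation and the Core Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the relation $\binom{\kappa^+}{\kappa}\to\binom{\kappa^+}{\kappa}_2$ at a weakly compact cardinal $\kappa$ is equiconsistent with the existence of a cardinal $\alpha$ of Mitchell order $\alpha^{++}$.

## 0. Introduction

The *strong polarized relation* $P(\kappa)$ says that every $c:\kappa^+\times\kappa\to2$ is constant on some $X\times B$ with $|X|=\kappa^+$ and $|B|=\kappa$. It fails if $2^\kappa=\kappa^+$ [2]. Garti and Shelah forced it at a supercompact cardinal [3], and noted that it follows from $\mathfrak s(\kappa)>\kappa^+$, where $\mathfrak s(\kappa)$ is the splitting number [4]. In [5, Section 3] they ask how far the large cardinal assumption can be reduced, and they single out weakly compact cardinals which are not measurable (Problem 3.4).

At a measurable cardinal, the failure of GCH already requires an inner model of $\exists\alpha\ o(\alpha)=\alpha^{++}$ [8]. At a weakly compact cardinal it requires nothing further, and we know of no earlier lower bound for $P(\kappa)$ there beyond weak compactness. The hypothesis $\mathfrak s(\kappa)>\kappa^+$ is better understood. It implies weak compactness (Suzuki [12]), it requires an inner model of $\exists\alpha\ o(\alpha)=\alpha^{++}$ (Zapletal [14]), and it can be forced from such a model (Ben-Neria and Gitik [1]). We prove that the partition relation has the same strength.

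**Theorem.** Cons( $\exists\kappa$ weakly compact with $P(\kappa)$ ) $\leftrightarrow$ Cons( $\exists\alpha\ o(\alpha)=\alpha^{++}$ ).

The implication from right to left follows from [1], [4] and [12]. For the converse we use a scheme from [14]: a set which decides all subsets of $\kappa$ in the core model defines a measure, this measure is in the core model by maximality, and a set chosen after the witnesses to $\kappa^+$ many measures gives a new one. However, $P(\kappa)$ decides only an unspecified part of a given family of sets. We get around this with colorings built from Todorcevic's minimal walks [13].

## 1. Preliminaries

Throughout, $\kappa$ is inaccessible, $\theta=\kappa^+$, and $P(\kappa)$ holds. The set $B$ in $P(\kappa)$ can then be found inside any given unbounded subset of $\kappa$. "Almost all" and "a.e." mean "for all but boundedly many $\xi<\kappa$". Fewer than $\kappa$ statements which hold a.e. also hold simultaneously a.e. We write $\operatorname{acc}(A)$ for the set of limit ordinals $\delta<\sup A$ in which $A\cap\delta$ is cofinal.

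**Definition 1.** A *$\square_\mu$-sequence* consists of *ladders* $C_\gamma$, $\gamma<\mu^+$. Here $C_{\gamma+1}=\{\gamma\}$. For limit $\gamma$, the ladder $C_\gamma$ is club in $\gamma$, has order type at most $\mu$, and satisfies $C_\delta=C_\gamma\cap\delta$ for all $\delta\in\operatorname{acc}(C_\gamma)$.

For $\eta\le\nu$, the *walk* from $\nu$ to $\eta$ is given by $\nu_0=\nu$ and $\nu_{k+1}=\min(C_{\nu_k}\setminus\eta)$, and it ends at $\eta$. Its number of steps is $\rho(\eta,\nu)$.

The following facts are standard [13].

**Lemma 2.** *Let $\delta\le\nu<\mu^+$, with $\delta$ a limit ordinal.*

*(a) There are $k<\omega$ and $\varepsilon<\delta$ such that $\rho(\eta,\nu)=k+\rho(\eta,\delta)$ whenever $\varepsilon<\eta<\delta$.*

*(b) If $\operatorname{cf}\delta=\mu$, then the ladders used in the walk from $\nu$ to $\delta$ meet $\delta$ in sets of size less than $\mu$. In this case (a) holds with $k=\rho(\delta,\nu)$ and any $\varepsilon<\delta$ bounding these sets.*

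*(c) The function $\rho(\cdot,\nu)$ is bounded on $C_\delta$.*

*Proof.* Let $\nu_k$ be the first node of the walk from $\nu$ to $\delta$ such that $C_{\nu_k}\cap\delta$ is cofinal in $\delta$. Then $C_{\nu_k}\cap\delta=C_\delta$. Let $\varepsilon<\delta$ bound $C_{\nu_i}\cap\delta$ for $i<k$. For $\varepsilon<\eta<\delta$, the walk to $\eta$ reaches $\nu_k$ and then proceeds like the walk from $\delta$. This gives (a). For (b), note that $C_{\nu_i}\cap\delta$ is a proper initial segment of $C_{\nu_i}$ when $\nu_i>\delta$.

If (c) fails, take an increasing sequence $\eta_n\in C_\delta$ with $\rho(\eta_n,\nu)\to\infty$, and let $\delta'$ be its supremum. Then $\rho(\eta_n,\delta')=1$ for all $n$, contradicting (a). ∎

For the rest of this section fix a $\square_\kappa$-sequence. Call $L\subseteq\omega$ *rich* if it contains an infinite arithmetic progression. Let $\psi(n)$ be the parity of $\lfloor\sqrt n\rfloor$. Then $\psi$ takes both values on every translate of a rich set.

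**Lemma 3.** *Let $X\subseteq\theta$ be unbounded.*

*(a) There are $\varepsilon<\theta$ and an unbounded set $T$ of ordinals above $\varepsilon$ of cofinality $\kappa$ with the following property. For each $\delta\in T$ there is a countable $x\subseteq X$ above $\delta$ such that $\{\rho(\delta,\alpha):\alpha\in x\}$ is rich, and the ladders used in the walks from members of $x$ to $\delta$ have no points in $(\varepsilon,\delta)$.*

*(b) For unboundedly many limit $\delta<\theta$ there are a countable $x\subseteq X\cap\delta$ and a rich $L$ such that, for each $\ell\in L$, the set $\{\alpha\in x:\rho(\alpha,\delta)=\ell\}$ is cofinal in $\delta$.*

*Proof.* (a) For $\delta$ of cofinality $\kappa$, let $L_\delta=\{\rho(\delta,\alpha):\alpha\in X,\ \alpha>\delta\}$. Choose a countable $x_\delta\subseteq X$ above $\delta$ on which all these values are attained. By Lemma 2(b), some $\varepsilon_\delta<\delta$ bounds the parts below $\delta$ of the ladders involved. By Fodor's lemma and $2^\omega<\theta$, the pair $(L_\delta,\varepsilon_\delta)$ has a constant value $(L,\varepsilon)$ on a stationary set $T$.

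Take $\delta<\delta'$ in $T$ and put $d=\rho(\delta,\delta')\ge1$. For $\alpha\in x_{\delta'}$ we have $\rho(\delta,\alpha)=\rho(\delta',\alpha)+d$. So $L+d\subseteq L$, and $L$ is rich.

(b) For $\delta\in\operatorname{acc}(X)$ of cofinality $\kappa$, now let $L_\delta$ be the nonempty set of values which $\rho(\cdot,\delta)$ takes cofinally often on $X\cap\delta$. It has a constant value $L$ on a stationary set $T$. Take $\delta'\in T\cap\operatorname{acc}(T)$. For some $d\ge1$, cofinally many $\delta\in T\cap\delta'$ satisfy $\rho(\delta,\delta')=d$. Lemma 2(b) then gives $L+d\subseteq L$, so $L$ is rich.

There are cofinally many $\delta\in\operatorname{acc}(C_{\delta'})$ of cofinality $\omega$ which are limit points of each of the sets $\{\alpha\in X\cap\delta':\rho(\alpha,\delta')=\ell\}$, $\ell\in L$. For such $\delta$ we have $\rho(\alpha,\delta)=\rho(\alpha,\delta')$ for all $\alpha<\delta$, so $x$ can be chosen as required. Finally, $\delta'$ can be taken arbitrarily large. ∎

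A sequence $\langle g_\alpha:\alpha<\theta\rangle$ of ordinal functions on an unbounded subset of $\kappa$ is *increasing* if $g_\alpha\le g_\beta$ a.e. whenever $\alpha<\beta$. *Decreasing* is defined dually.

**Lemma 4.** *Let $\langle g_\alpha:\alpha<\theta\rangle$ be increasing or decreasing on $B_0$. There is an unbounded $B\subseteq B_0$ such that one of the following holds.*

1. *For all sufficiently large $\alpha,\beta$, we have $g_\alpha=g_\beta$ a.e. on $B$.*
2. *For some unbounded $I\subseteq\theta$ and all $\alpha<\beta$ in $I$, we have $g_\alpha\ne g_\beta$ a.e. on $B$.*

*The second alternative is impossible if the sequence is decreasing or takes values in $\omega$.*

*Proof.* For $\xi\in B_0$ define a *guided walk* as follows. From $\gamma$, step to the least $\gamma'\in C_\gamma$ with $g_{\gamma'}(\xi)=g_\gamma(\xi)$, and stop if there is none. Let $n(\alpha,\xi)$ be the number of steps when we start at $\alpha$. Take $X\times B$ homogeneous for $\psi\circ n$, and take $\varepsilon$ and $T$ from Lemma 3(a).

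Fix $\delta\in T$ and its set $x$, and let $\delta'=\sup x$. Consider $\varepsilon$, $\delta'$, the nodes of the walks from $x$ to $\delta$, and the points below $\delta$ of the ladders used in these walks. These are fewer than $\kappa$ ordinals, so $\gamma\mapsto g_\gamma(\xi)$ is monotone on them for almost all $\xi$.

Suppose that such a $\xi\in B$ satisfies $g_\varepsilon(\xi)\ne g_\delta(\xi)=g_{\delta'}(\xi)$. Then all the nodes carry the value $g_\delta(\xi)$, and none of the ladder points below $\delta$ does. So the guided walk from any $\alpha\in x$ follows the ordinary walk to $\delta$, and
$$n(\alpha,\xi)=\rho(\delta,\alpha)+n(\delta,\xi).$$
By richness, this contradicts homogeneity. Hence, a.e. on $B$, $g_\varepsilon(\xi)\neq g_\delta(\xi)$ implies $g_\delta(\xi)\ne g_{\delta'}(\xi)$.

If (1) fails on $B$, there is $\delta_0>\varepsilon$ such that $B'=\{\xi\in B:g_\varepsilon(\xi)\ne g_{\delta_0}(\xi)\}$ is unbounded. Then $g_\delta\ne g_{\delta'}$ a.e. on $B'$ for every $\delta\in T\setminus\delta_0$. So (2) holds on $B'$ with a sufficiently sparse $I\subseteq T$. The last assertion follows by looking at the first $\omega+1$ members of $I$. ∎

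The next consequence is an analogue of the inequality $\mathfrak s(\kappa)\le\mathfrak b(\kappa)$ of Raghavan and Shelah [10].

**Corollary 5.** *Given $\theta$ many clubs in $\kappa$, there is a club almost contained in each of them.*

*Proof.* Using diagonal intersections, we may assume that the clubs $E_\alpha$ decrease modulo bounded sets. The functions $g_\alpha(\xi)=\sup(E_\alpha\cap(\xi+1))$ form a decreasing sequence. Take $B$ as in Lemma 4(1). For large $\alpha$, the set $g_\alpha[B]$ is unbounded and almost contained in every $E_\beta$. Its closure is the required club. ∎

## 2. Proof of the Theorem

Assume that $\kappa$ is weakly compact, that $P(\kappa)$ holds, and that no inner model satisfies $\exists\alpha\ o(\alpha)=\alpha^{++}$. We derive a contradiction.

Let $K=L[E]$ be the core model, in the form of [15]. Let $K|\eta$ be the level $J^E_\eta$ without a top extender. We use the following known properties.

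**(K1)** $K$ satisfies GCH, and its subsets of a $K$-cardinal $\xi$ appear in $K|\xi^{+K}$. Its normal measures on $\xi$ are wellordered by the Mitchell order as $U(\xi,\beta)$, $\beta<o(\xi)$, where $o(\xi)<\xi^{++K}$. The ultrapower of $K$ by $U(\xi,\beta)$ agrees with $K$ below its own $\xi^{++}$, and its normal measures on $\xi$ are the $U(\xi,\gamma)$ with $\gamma<\beta$ [15].

**(K2)** Every $K$-normal $K$-ultrafilter with a wellfounded ultrapower belongs to $K$ [8], [9].

**(K3)** $\xi^{+K}=\xi^+$ if $\xi$ is a singular strong limit cardinal [9] or is weakly compact [11].

**(K4)** Let $M$ be a mouse, $N$ a sound premouse, and $\sigma:N\to M$ a $\Sigma_0^{(n)}$-preserving map. Suppose that the critical point of $\sigma$ is a limit cardinal of $N$ and equals the $(n+1)$-st projectum of $N$. Then either $N$ is a proper initial segment of $M$, or $\sigma$ is the map of a normal iteration from $N$ to $M$. This is a case of the condensation lemma of [6]; see [7, Condensation Lemma I].

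**(K5)** For each infinite $K$-cardinal $\mu$, the model $K$ has a canonical $\square_\mu$-sequence. It is local in the following sense. If $K|\eta\models\mathrm{ZFC}^-$ has largest cardinal $\mu$, then one fixed formula defines over $K|\eta$ the restriction of this sequence to $\eta$.

The sequences in (K5) come from the global square sequence of [6] and [7, Section 3]. There the ladder of $\gamma$ is defined from the first level singularizing $\gamma$, and the passage to $\square_\mu$ is a recursion on $\gamma$.

All ladders below are those of (K5). By (K3), $\theta=\kappa^{+K}$, so the results of Section 1 apply. This is the only use of weak compactness beyond inaccessibility.

Suppose that $K|\delta\models\mathrm{ZFC}^-$ has largest cardinal $\mu$, where $\mu$ is inaccessible in $K|\delta$. A *partial measure* on $K|\delta$ is an ultrafilter $m\in K$ on $\mathcal P(\mu)\cap K|\delta$ which

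- contains the tails of $\mu$ and is normal for functions in $K|\delta$;
- is countably complete in $K$;
- is *amenable*, that is, $m\cap K|\beta\in K|\delta$ for all $\beta<\delta$.

Amenability implies that $\operatorname{Ult}(K|\delta,m)$ has the same subsets of $\mu$ as $K|\delta$.

For partial measures, write $u\lhd m$ if $u\in\operatorname{Ult}(K|\delta,m)$. Equivalently, there is $F:\mu\to K|\mu$ in $K|\delta$ such that, for all $Y\in\mathcal P(\mu)\cap K|\delta$,
$$Y\in u\iff\{\eta:Y\cap\eta\in F(\eta)\}\in m.$$
If $u\lhd m$, then the image of $\mu$ is smaller in the ultrapower by $u$ than in the ultrapower by $m$. So $\lhd$ has no cycles.

**Claim 6.** *(a) If $H\prec K|\theta$ and $H\cap\kappa$ is a limit cardinal $\xi<\kappa$, then $H$ collapses to a level $K|\eta$.*

*(b) If $\kappa<\delta<\theta$ and $K|\delta\prec K|\theta$, then any two distinct partial measures on $K|\delta$ are $\lhd$-comparable.*

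*Proof.* (a) The levels $M\in H$ with projectum $\kappa$ are cofinal in $H$. The preimage $N$ of such an $M$ under the inverse collapse is sound and has projectum $\xi$. An iteration with critical points at least $\xi$ preserves this projectum, so $M$ is not such an iterate of $N$. By (K4), $N$ is an initial segment of $M$.

(b) Work in $K$. Let $N$ be the first level of height at least $\delta$ with projectum $\kappa$. It has the same subsets of $\kappa$ as $K|\delta$. Let $m$ be a partial measure on $K|\delta$, and let $i:N\to N^*$ be the fine ultrapower by $m$. By countable completeness, $N^*$ is a mouse [15]. By amenability, $N\notin N^*$.

So (K4) shows that $i$ is an iteration map. Therefore $m$ is the measure of the first extender used, which lies on the sequence of $N$. Of two such extenders, the one with the smaller index belongs to the ultrapower by the other. ∎

For $\alpha<\theta$ and $\xi<\kappa$, let $H(\alpha,\xi)$ be the Skolem hull of $\xi\cup\{\alpha\}$ in $K|\theta$, and put $h(\alpha,\xi)=H(\alpha,\xi)\cap(\alpha+1)$. Each element of $K|\alpha$ lies in $H(\alpha,\xi)$ for almost all $\xi$.

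Let $D_\alpha$ be the club of limit cardinals $\xi<\kappa$ with $H(\alpha,\xi)\cap\kappa=\xi$. For $\xi\in D_\alpha$, let $\sigma_{\alpha,\xi}:K|\eta\to K|\theta$ be the inverse collapse of $H(\alpha,\xi)$, and put
$$\alpha^\xi=\sigma_{\alpha,\xi}^{-1}(\alpha)<\xi^+.$$
The map $\sigma_{\alpha,\xi}$ belongs to $K$ and sends its critical point $\xi$ to $\kappa$.

Suppose that $\xi\in D_\alpha$ and $\beta\in h(\alpha,\xi)$. Then $\xi\in D_\beta$, and the hulls $H(\alpha,\xi)$ and $H(\beta,\xi)$ have the same intersection with $K|\beta$. For $\beta\ge\kappa$, this intersection is the image of $\xi$ under the least surjection of $\kappa$ onto $K|\beta$. Hence $h(\beta,\xi)=h(\alpha,\xi)\cap(\beta+1)$, $\sigma_{\alpha,\xi}(\beta^\xi)=\beta$, and the two inverse collapses agree on $K|\beta^\xi$.

By Corollary 5, fix a club almost contained in every $D_\alpha$. Let $S$ be the set of its members which are strong limit cardinals of cofinality $\omega_1$. For $\xi\in S$ we have $\xi^{+K}=\xi^+$ by (K3). We say that a statement holds *on a club* if it holds for all $\xi\in S$ in some club. We shall shrink $S$ finitely many times by intersecting it with clubs.

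**Claim 7.** *Suppose that for each $a\in K|\theta$ a statement $\Phi_a(\xi)$ holds on a club. Then there is a club $E$ such that, for each $\alpha<\theta$, almost all $\xi\in S\cap E$ satisfy $\Phi_a(\xi)$ for every $a\in H(\alpha,\xi)$.*

*Proof.* For fixed $\alpha$, the hulls $H(\alpha,\xi)$ form a continuous increasing chain of sets of size less than $\kappa$. A diagonal intersection therefore gives a club which works for $\alpha$. Apply Corollary 5. ∎

**Claim 8.** *Let $B_0\subseteq S$ be unbounded, and let $p_\alpha(\xi)<\xi^+$ for $\alpha<\theta$ and $\xi\in B_0$. There is an unbounded $B\subseteq B_0$ such that for every $\alpha$ there is $\beta<\theta$ with $p_\alpha(\xi)<\beta^\xi$ a.e. on $B$.*

*Proof.* Fix $\xi\in B_0$, and consider only those $\alpha$ with $\xi\in D_\alpha$. Put
$$q(\alpha)=\sup\{\max(p_\beta(\xi),\beta^\xi)+1:\beta\in h(\alpha,\xi)\}<\xi^+.$$
By recursion, call $\alpha$ *marked* if $q(\beta)\le\alpha^\xi$ for every marked $\beta\in h(\alpha,\xi)\cap\alpha$. Let
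$$t(\alpha,\xi)=\sup\{q(\beta):\beta\in h(\alpha,\xi)\text{ is marked}\}.$$
Whether or not $\alpha$ is marked, $\alpha^\xi<t(\alpha,\xi)<\xi^+$. Using the $\square_\xi$-sequence, define
$$c(\alpha,\xi)=\psi\big(\rho(\alpha^\xi,t(\alpha,\xi))\big).$$
Put $c(\alpha,\xi)=0$ if $\xi\notin D_\alpha$. Let $X\times B$ be homogeneous for $c$, with $B\subseteq B_0$.

Take $\delta$ and $x$ as in Lemma 3(b). Almost all $\xi\in B$ satisfy $\xi\in D_\delta$ and $x\subseteq h(\delta,\xi)$. We show that for such $\xi$, the set $h(\delta,\xi)$ contains a marked ordinal above $\min x$.

Otherwise $t(\alpha,\xi)$ equals $t=t(\delta,\xi)>\delta^\xi$ for all $\alpha\in x$. The ordinals $\alpha^\xi$, $\alpha\in x$, are cofinal in $\delta^\xi$. By Lemma 2(a) there is $k$ such that, for all large $\alpha\in x$,
$$\rho(\alpha^\xi,t)=k+\rho(\alpha^\xi,\delta^\xi)=k+\rho(\alpha,\delta).$$
The second equality uses (K5) and the elementarity of $\sigma_{\delta,\xi}$. By richness, $c(\cdot,\xi)$ is not constant on $x$, a contradiction.

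Now let $\alpha$ be given. We may replace $x$ by any of its tails, so we can choose two such pairs with $\alpha<\min x_1$ and $\delta_1<\min x_2$. For almost all $\xi\in B$ we have $\alpha,\delta_1\in h(\delta_2,\xi)$, and there are marked $\beta_1,\beta_2\in h(\delta_2,\xi)$ with $\alpha<\beta_1\le\delta_1<\beta_2$. Then
$$p_\alpha(\xi)<q(\beta_1)\le\beta_2^\xi\le\delta_2^\xi.\qquad∎$$

We record a special case.

$(\dagger)$ *If $B\subseteq S$ is unbounded and $p(\xi)<\xi^+$ on $B$, then it is not the case that for every $\alpha$ we have $p(\xi)\ge\alpha^\xi$ a.e. on $B$.*

We now turn to the measures on $\kappa$. Let $U(\eta,o(\eta))$ denote the principal ultrafilter at $\eta$. If $W=U(\eta,\beta)$ and $Y\in K$ is a set of ordinals, then $Y\in W$ means $Y\cap\eta\in W$ when $\beta<o(\eta)$. It means $\eta\in Y$ when $\beta=o(\eta)$.

A *system* below $\xi$ is a sequence $\langle W_\eta:\eta\in B\rangle$, where $B$ is cofinal in $\xi$ and each $W_\eta$ has the form $U(\eta,\beta)$ with $\beta\le o(\eta)$. Its *limit* is
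$$\{Y\in\mathcal P(\xi)\cap K: Y\in W_\eta\text{ for all sufficiently large }\eta\in B\}.$$

Suppose that $\operatorname{cf}\xi>\omega$ and that the limit is a $K$-normal $K$-ultrafilter. Then it belongs to $K$. Indeed, functions forming a descending sequence in its ultrapower would also descend modulo $W_\eta$ for all large $\eta$. So the ultrapower is wellfounded, and (K2) applies.

Let $\mathcal R$ be the set of normal measures on $\kappa$ in $K$ which are limits of systems. We shall produce a member of $\mathcal R$ different from every member of $\mathcal R$.

**Claim 9.** *(a) Every $U\in\mathcal R$ is the limit of a system of nonprincipal measures $U^\xi$ defined on a club.*

*(b) Two such systems with the same limit agree on a club.*

*(c) If $U\in\mathcal R$ and $V=[F]_U$ is a normal measure on $\kappa$, then $V\in\mathcal R$, and $V^\xi=[F{\restriction}\xi]_{U^\xi}$ on a club.*

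*Proof.* (a) Let $U$ be the limit of $\langle W_\eta:\eta\in B\rangle$. For $\xi\in S\cap\operatorname{acc}(B)$, let $U^\xi$ be the limit of $\langle W_\eta:\eta\in B\cap\xi\rangle$. If $Y\in U$, then $Y\cap\xi\in U^\xi$ on a club. Apply Claim 7 to the following two kinds of statements:

- for $Y\in\mathcal P(\kappa)\cap K$: $U^\xi$ contains $Y\cap\xi$ or its complement, according as $Y\in U$ or not;
- for regressive $F\in K$ on $\kappa$: $F{\restriction}\xi$ is constant on a set in $U^\xi$.

We get a club $E$. Every subset $Y$ of $\xi$ in $K|\alpha^\xi$ equals $\sigma_{\alpha,\xi}(Y)\cap\xi$, and similarly for functions. So for each $\alpha$ and almost all $\xi\in S\cap E$, the filter $U^\xi$ measures the subsets of $\xi$ in $K|\alpha^\xi$ and is normal for the functions in $K|\alpha^\xi$.

Suppose that for unboundedly many $\xi\in S\cap E$, the filter $U^\xi$ is not a $K$-normal $K$-ultrafilter. For these $\xi$, choose $p(\xi)<\xi^+$ such that $K|p(\xi)$ contains a counterexample. Then $p$ contradicts $(\dagger)$. Since $\operatorname{cf}\xi=\omega_1$, it follows that $U^\xi$ is a normal measure in $K$ for almost all $\xi\in S\cap E$. These measures have limit $U$.

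(b) By Claim 7 there is a club $E$ such that, for each $\alpha$, the two measures at $\xi$ agree on $K|\alpha^\xi$ for almost all $\xi\in S\cap E$. Apply $(\dagger)$ to the level of their first disagreement.

(c) By Łoś's theorem, $V_\xi=[F{\restriction}\xi]_{U^\xi}$ is a normal measure on $\xi$ for almost all $\xi$ at which $U^\xi$ is defined. Given $Y\in\mathcal P(\kappa)\cap K$, put $Y'=\{\eta:Y\cap\eta\in F(\eta)\}$. For almost all such $\xi$,
$$Y\in V\iff Y'\in U\iff Y'\cap\xi\in U^\xi\iff Y\cap\xi\in V_\xi .$$
So the $V_\xi$ have limit $V$, and (b) applies. ∎

By (c), $\mathcal R=\{U(\kappa,\beta):\beta<\lambda\}$ for some $\lambda\le o(\kappa)<\theta^{+K}$. Fix in $K$ a bijection $e:\theta_0\to\lambda$, where $\theta_0\le\theta$; we allow $\theta_0=\lambda=0$. Write $U_i=U(\kappa,e(i))$, and let $r_i(\xi)$ be the Mitchell order of $U_i^\xi$.

By (c), if $e(i)<e(j)$ then $r_i(\xi)<r_j(\xi)$ on a club. Shrink $S$ using Claim 7. Then for each $\alpha$, almost all $\xi\in S$ satisfy the following for all $i,j\in h(\alpha,\xi)\cap\theta_0$:

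$$U_i^\xi\text{ is defined, and }Y\in U_i\iff Y\cap\xi\in U_i^\xi\ \text{ for all }Y\in\mathcal P(\kappa)\cap H(\alpha,\xi);\tag{1}$$

$$e(i)<e(j)\ \Longrightarrow\ r_i(\xi)<r_j(\xi).\tag{2}$$

Put
$$\tau_\alpha(\xi)=\sup\{r_i(\xi)+1:i\in h(\alpha,\xi)\cap\theta_0\}.$$
The next claim gives an exact upper bound for these functions.

**Claim 10.** *There are an unbounded $B\subseteq S$, ordinals $\tau(\xi)\le o(\xi)$, and nondecreasing sequences $\langle z_\xi(\iota):\iota<\xi^+\rangle$ with supremum $\tau(\xi)$, for $\xi\in B$, such that:*

*(a) for every $\alpha$, $\tau_\alpha(\xi)\le\tau(\xi)$ a.e. on $B$;*

*(b) for every $\alpha$ there is $\beta$ with $z_\xi(\alpha^\xi)\le\tau_\beta(\xi)$ a.e. on $B$.*

*Proof.* We distinguish two cases.

*Case 1: $\operatorname{cf}\lambda<\theta$.* This includes the cases where $\lambda$ is zero or a successor. Choose $\alpha_0<\theta$ such that every ordinal below $\lambda$ is at most $e(j)$ for some $j\le\alpha_0$. For each $i<\theta_0$, we have $r_i(\xi)<\tau_{\alpha_0}(\xi)$ on a club. By Claim 7, (a) holds with $\tau=\tau_{\alpha_0}$ on the intersection $B$ of $S$ with a club. Let $z_\xi$ be constant with value $\tau(\xi)$.

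*Case 2: $\operatorname{cf}\lambda=\theta$.* The ladder $C_\lambda$ in the $\square_\theta$-sequence of $K$ has order type $\theta$. Enumerate $\operatorname{acc}(C_\lambda)$ increasingly as $\langle\gamma_\alpha:\alpha<\theta\rangle$. Let $s_\alpha(\xi)$ be the Mitchell order of $U(\kappa,\gamma_\alpha)^\xi$. Ladders and walks below $o(\xi)$ will refer to the $\square_{\xi^+}$-sequence of $K$. We first show that for $\alpha<\beta$,

$$s_\alpha(\xi)\in\operatorname{acc}(C_{s_\beta(\xi)})\quad\text{on a club.}\tag{3}$$

Take $U\in\mathcal R$ of order above $\gamma_\beta$. Represent $U(\kappa,\gamma_\alpha)$ and $U(\kappa,\gamma_\beta)$ as $[F]_U$ and $[G]_U$. We have $\gamma_\alpha\in\operatorname{acc}(C_{\gamma_\beta})$. By (K1) and (K5), $\operatorname{Ult}(K,U)$ therefore satisfies that the order of $[F]$ is an accumulation point of the ladder of the order of $[G]$.

By Łoś's theorem, the same holds of $[F{\restriction}\xi]$ and $[G{\restriction}\xi]$ in $\operatorname{Ult}(K,U^\xi)$, on a club. By (K1) and (K5) it then holds in $K$, and Claim 9(c) gives (3).

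Shrink $S$ by applying Claim 7 to (3). For each $\alpha$ and almost all $\xi\in S$, the map $\beta\mapsto s_\beta(\xi)$ is then strictly increasing from $h(\alpha,\xi)\cap\alpha$ into $C_{s_\alpha(\xi)}$. Hence

$$\operatorname{otp}(C_{s_\alpha(\xi)})\ge\alpha^\xi\quad\text{a.e.}\tag{4}$$

By Lemma 2(c), applied in $K$, the number
$$n_\alpha(\xi)=\max\{\rho(\eta,o(\xi)):\eta\in C_{s_\alpha(\xi)}\}$$
is finite. By (3), the sequence of functions $n_\alpha$ is increasing. By Lemma 4 and a further shrinking, there are an unbounded $B\subseteq S$ and $n<\omega$ such that $n_\alpha=n$ a.e. on $B$ for all large $\alpha$. Thus, for every $\alpha$, the walk from $o(\xi)$ to $s_\alpha(\xi)$ has at most $n$ steps a.e. on $B$.

Put $\zeta_0(\xi)=o(\xi)$. Suppose that for all large $\alpha$, the $k$-th node of this walk is $\zeta_k(\xi)$ a.e. on $B$. Since the $s_\alpha$ strictly increase, $\zeta_k>s_\alpha$ a.e. for every $\alpha$, and so $k<n$. The next nodes
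$$g_\alpha(\xi)=\min(C_{\zeta_k(\xi)}\setminus s_\alpha(\xi))$$
form an increasing sequence. Apply Lemma 4 and shrink $B$. In the first alternative we obtain $\zeta_{k+1}$ and continue. As $k<n$, the second alternative must occur at some stage. Put $\tau=\zeta_k$ at that stage.

We now have an unbounded $I\subseteq\theta$ such that, for $\alpha<\beta$ in $I$, the ladder $C_{\tau(\xi)}$ meets $[s_\alpha(\xi),s_\beta(\xi))$ a.e. on $B$. Given $\alpha$, choose $\alpha<\alpha_0<\alpha_1<\cdots$ in $I$, and choose $\beta$ above them all. For almost all $\xi\in B$, the ordinal $s=\sup_l s_{\alpha_l}(\xi)$ lies in $\operatorname{acc}(C_{\tau(\xi)})$ and in $\operatorname{acc}(C_{s_\beta(\xi)})\cup\{s_\beta(\xi)\}$. By coherence,
$$C_{\tau(\xi)}\cap s=C_s=C_{s_\beta(\xi)}\cap s .$$
So $s_\alpha(\xi)\in\operatorname{acc}(C_{\tau(\xi)})$ a.e. on $B$.

By (4) and $(\dagger)$, the ladder $C_{\tau(\xi)}$ has order type $\xi^+$ a.e. on $B$. Discard the exceptions, and let $z_\xi$ enumerate this ladder. Then (4) gives $z_\xi(\alpha^\xi)\le s_\alpha(\xi)$ a.e. Since $s_\alpha$ is one of the $r_i$, this proves (b).

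For (a), choose $\gamma_\beta$ above $e(i)$ for all $i\le\alpha$. By (2), $\tau_\alpha\le s_\beta<\tau$ a.e. on $B$. ∎

For $\xi\in B$, put $W_\xi=U(\xi,\tau(\xi))$. This may be the principal ultrafilter at $\xi$.

**Claim 11.** *After shrinking $B$, the limit of $\langle W_\xi:\xi\in B\rangle$ is a $K$-normal $K$-ultrafilter different from every $U_i$.*

*Proof.* If $W_\xi$ is principal, let $N_\xi=K|\kappa$. Otherwise let $N_\xi$ be the image of $K|\xi$ under the ultrapower embedding given by $W_\xi$. In both cases, the normal measures on $\xi$ in $N_\xi$ are the $U(\xi,\beta)$ with $\beta<\tau(\xi)$. Let $b_\xi$ be the least map in $N_\xi$ from $\xi^+$ onto this set of measures, or the empty map if there are none. For $\xi\in B\cap D_\alpha$, put
$$m_{\alpha,\xi}=\{Y\in\mathcal P(\xi)\cap K|\alpha^\xi:\ \sigma_{\alpha,\xi}(Y)\in W_\xi\}.$$
This set belongs to $K|\xi^+$. For $\beta\in h(\alpha,\xi)$, its intersection with $K|\beta^\xi$ is $m_{\beta,\xi}$.

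By Claim 10 and the regularity of $\xi^+$, we can choose $p_\alpha(\xi)<\xi^+$ such that, for each $\alpha$ and almost all $\xi\in B$:

- $m_{\alpha,\xi}\in K|p_\alpha(\xi)$;
- $U_i^\xi\in b_\xi[p_\alpha(\xi)]$ for all $i\in h(\alpha,\xi)\cap\theta_0$;
- every measure in $b_\xi[\alpha^\xi]$ has order below $z_\xi(p_\alpha(\xi))$.

Shrink $B$ by Claim 8. For each $\alpha$, choose $\alpha^*>\alpha$ such that, a.e. on $B$,
$$p_\alpha(\xi)<(\alpha^*)^\xi\qquad\text{and}\qquad z_\xi(\alpha^\xi)\le\tau_{\alpha^*}(\xi).$$
Let $D$ be the unbounded set of $\delta\in(\kappa,\theta)$ of cofinality $\omega$ such that $K|\delta\prec K|\theta$, $\delta$ is closed under $\alpha\mapsto\alpha^*$, and $U_i\cap K|\beta\in K|\delta$ for all $\beta<\delta$ and $i<\min(\delta,\theta_0)$.

Fix $\delta\in D$, and let
$$\mathcal U=\langle U_i\cap K|\delta:\ i<\min(\delta,\theta_0)\rangle\in K|\theta .$$
Its terms are partial measures on $K|\delta$. Consider the following property of $m$.

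$(\star)$ *$m$ is a partial measure on $K|\delta$; every term $v$ of $\mathcal U$ satisfies $v\lhd m$; and every partial measure $u\lhd m$ satisfies $u=v$ or $u\lhd v$ for some term $v$ of $\mathcal U$.*

At most one $m$ satisfies $(\star)$. Indeed, two distinct ones would be comparable by Claim 6(b), say $m_1\lhd m_2$. Then for some term $v$, we would have $v\lhd m_1$ together with $m_1=v$ or $m_1\lhd v$, which is a cycle.

Choose $\alpha\ge\delta^*$ with $\mathcal U\in K|\alpha$, and fix an $\omega$-sequence $\langle\delta_n\rangle$ cofinal in $\delta$. Consider a sufficiently large $\xi\in B$. Write
$$\sigma=\sigma_{\alpha,\xi},\qquad\bar\delta=\delta^\xi,\qquad m=m_{\delta,\xi},\qquad J=H(\alpha,\xi)\cap\delta\cap\theta_0 .$$
Then $m\in\operatorname{dom}\sigma$ and $\mathcal U\in\operatorname{ran}\sigma$. Also $\bar\delta=\sup_n\delta_n^\xi$, and $J$ is the union of the sets $h(\delta_n,\xi)\cap\theta_0$. The closure of $\delta$ under $\alpha\mapsto\alpha^*$ therefore gives:

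(i) $m$ is amenable to $K|\bar\delta$;

(ii) $U_i^\xi\in b_\xi[\bar\delta]$ for every $i\in J$;

(iii) every measure in $b_\xi[\bar\delta]$ has order at most $r_i(\xi)$ for some $i\in J$.

By (1), the terms of $\sigma^{-1}(\mathcal U)$ are the sets $U_i^\xi\cap K|\bar\delta$ with $i\in J$.

If $W_\xi$ is principal, let $j=\sigma$. Otherwise let $j$ be the ultrapower embedding given by $W_\xi$. In both cases, $m$ is the ultrafilter on $K|\bar\delta$ derived from $j$ at its critical point $\xi$. So $m$ is normal, and it is countably complete for sequences in $\operatorname{dom}\sigma$. Let
$$k:\operatorname{Ult}(K|\bar\delta,m)\to j(K|\bar\delta),\qquad k([F])=j(F)(\xi),$$
be the factor embedding.

By (i), the ultrapower has the same subsets of $\xi$ as $K|\bar\delta$, and $k$ fixes them. Hence $k$ is the identity on $\bar\delta$ and $k(\bar\delta)=\xi^+$. Now $N_\xi=j(K|\xi)$ and $\xi$ belong to $\operatorname{ran}k$, and therefore so does $b_\xi$. It follows that the normal measures on $\xi$ in $\operatorname{ran}k$ are exactly the members $V$ of $b_\xi[\bar\delta]$. For these, $k^{-1}(V)=V\cap K|\bar\delta$.

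By (ii), every term of $\sigma^{-1}(\mathcal U)$ belongs to $\operatorname{Ult}(K|\bar\delta,m)$. Conversely, let $u$ be a normal measure on $\xi$ in this ultrapower. By (iii), $k(u)$ is equal to some $U_i^\xi$ with $i\in J$, or lies below it in the Mitchell order. By the elementarity of $k$, either $u=U_i^\xi\cap K|\bar\delta$ or $u\lhd U_i^\xi\cap K|\bar\delta$. In the second case the witnessing function is coded by a subset of $\xi$, so it lies in $K|\bar\delta$.

Thus $\operatorname{dom}\sigma$ satisfies $(\star)$ for $m$, $\bar\delta$ and $\sigma^{-1}(\mathcal U)$. By elementarity, $\sigma(m)$ satisfies $(\star)$. By uniqueness, $\sigma(m)$ is a partial measure $m_\delta$ which does not depend on $\xi$.

Every $Y\in\mathcal P(\kappa)\cap K|\delta$ lies in $H(\delta,\xi)$ for almost all $\xi$. Consequently
$$Y\in m_\delta\iff Y\in W_\xi\qquad\text{a.e. on }B.$$
Since $D$ is unbounded in $\theta=\kappa^{+K}$, the limit of the system is $U=\bigcup_{\delta\in D}m_\delta$, and it is a $K$-normal $K$-ultrafilter. Given $i<\theta_0$, take $\delta\in D$ above $i$. By $(\star)$,
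$$U_i\cap K|\delta\ \lhd\ m_\delta=U\cap K|\delta ,$$
so $U\ne U_i$. ∎

The ultrafilter $U$ of Claim 11 is the limit of a system below $\kappa$, so it belongs to $K$, and hence to $\mathcal R$. But the $U_i$ enumerate $\mathcal R$. This contradiction completes the proof of the Theorem.

## 3. Open problems

1. The proof applies to every inaccessible $\kappa$ with $\kappa^{+K}=\kappa^+$. Does $P(\kappa)$ require an inner model of $\exists\alpha\ o(\alpha)=\alpha^{++}$ for every regular uncountable $\kappa$?
2. If $\kappa$ is weakly compact, does $P(\kappa)$ imply $\mathfrak s(\kappa)>\kappa^+$?
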